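# Rainbow connectivity under a minimum color degree condition: all orders, optimal length, and many paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow and Yuan proved that in a sufficiently large edge-colored graph with $n$ vertices and minimum color degree at least $n/2$, any two vertices are joined by a rainbow path of length at most nine. We prove this with length five and for every $n$, apart from one six-vertex graph, which is not rainbow connected. Five is optimal. We also find the thresholds for lengths three and four, the latter up to an additive constant. Finally, we show that minimum color degree $n/2+k-1$ forces rainbow $k$-connectivity for large $n$. This answers both questions of Czygrinow and Yuan.

## 1. Introduction

Let $G$ be a finite simple graph with an arbitrary edge-coloring $c$. A vertex *sees* the colors of its incident edges, and $\delta^c(G)$ is the minimum number of colors seen by a vertex. A subgraph or walk is *rainbow* if its edges have distinct colors. The graph is *rainbow $k$-connected* if any two vertices are joined by $k$ internally disjoint paths whose union is rainbow. Throughout, $n=|V(G)|$.

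**Previous results.** Fujita and Magnant [3] proved that if $\delta^c(G)\ge n/2$, then any two vertices are joined by a properly colored path, and that this bound is tight. To our knowledge, the best results on rainbow paths are those of Czygrinow and Yuan [2]. Using the regularity lemma, they proved that for sufficiently large $n$:

- if $\delta^c(G)\ge n/2$, then any two vertices are joined by a rainbow path of length at most nine;
- if $\delta^c(G)\ge n/2+17(k-1)$, then $G$ is rainbow $k$-connected.

They expected that the first result does not need $n$ to be large. They asked for the least length that can replace nine. They also asked for the least integer $f(k)$ that can replace $17(k-1)$, and showed that $f(k)\ge k-1$.

**New results.** Let $G_6$ have vertices $x,y,z,p_1,p_2,p_3$ and the twelve edges given by
$$c(xp_i)=c(yp_i)=c(p_ip_{i+1})=i,\qquad c(zp_i)=i+1,$$
with indices and colors taken modulo 3. Every vertex sees all three colors. A rainbow $x$–$y$ path would have length at most three, so it would be $xp_iy$ or $xp_ip_jy$. None of these is rainbow. Thus $\delta^c(G_6)=n/2$, but $G_6$ is not rainbow connected. It is the only exception.

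**Theorem 1.** *Let $G$ be an edge-colored graph of any order $n$ with $\delta^c(G)\ge n/2$. Then any two vertices are joined by a rainbow path of length at most five, unless $G$ is $G_6$ up to renaming vertices and colors.*

Let $t_\ell(n)$ be the least integer $t$ such that $\delta^c(G)\ge t$ forces a rainbow path of length at most $\ell$ between any two vertices of an $n$-vertex graph $G$.

**Theorem 2.** *For $n\ge7$,*
$$t_3(n)=\lfloor 2n/3\rfloor,\qquad t_4(n)=(2-\sqrt2)n+O(1),\qquad t_\ell(n)=\lceil n/2\rceil\quad(\ell\ge5).$$
*Moreover, for every $n\ge16$, five cannot be replaced by four in Theorem 1.*

**Theorem 3.** *For every $k\ge 1$ there is $n_0$ such that every edge-colored graph with $n\ge n_0$ and $\delta^c(G)\ge n/2+k-1$ is rainbow $k$-connected. Hence $f(k)=k-1$.*

The proofs are elementary. Encoding colors by arcs is a standard device in work on rainbow cycles; see, for example, [1, 4]. The auxiliary digraph in Section 5, and the distinction there between two-clique and tournament-like configurations, are adapted from [2].

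## 2. Notation

Every rainbow $x$–$y$ walk contains a rainbow $x$–$y$ path, so it always suffices to find a walk.

The following notation is used in Sections 3 and 4. Let $\delta\le\delta^c(G)$ be a positive integer, and suppose that no rainbow path of length at most three joins the distinct vertices $x$ and $y$. Put $U=V(G)\setminus\{x,y\}$.

Choose a set $X\subseteq U$ of $\delta$ vertices joined to $x$ by edges of distinct colors. Choose $Y\subseteq U$ in the same way for $y$. Put
$$I=X\cap Y,\quad A=X\setminus Y,\quad B=Y\setminus X,\quad W=X\cup Y,\quad Z=U\setminus W.$$

For $v\in W$, all edges from $v$ to $\{x,y\}$ have the same color. Call it the *label* $\lambda(v)$. The labeling is injective on $X$ and on $Y$. Since there is no rainbow $x$–$y$ path of length three,
$$c(uv)\in\{\lambda(u),\lambda(v)\}\quad\text{for every edge } uv \text{ with } u\in X,\ v\in Y,\ \lambda(u)\ne\lambda(v).\tag{1}$$

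If $u$ has a label and $v\in U$, write $u\to v$ when $uv$ is an edge with $c(uv)\neq\lambda(u)$. We call this an *arc*, and use the terms in-neighbor and out-neighbor accordingly. A pair with $u\to v$ and $v\to u$ is *two-way*. Each vertex of $W$ has at least $\delta-1$ out-neighbors.

An *$x$-arm* of $v$ is the color set of a rainbow $x$–$v$ path of length at most two. A *$y$-arm* is defined similarly. A *double arm* is a set that is both an $x$-arm and a $y$-arm.

## 3. Proof of Theorem 1

Let $\delta=\lceil n/2\rceil$, and suppose that there is no rainbow $x$–$y$ path of length at most five. Then:

- **(A1)** Every $x$-arm of a vertex meets every $y$-arm of that vertex.
- **(A2)** If $uv$ is an edge, $P$ is an $x$-arm of $u$, and $Q$ is a $y$-arm of $v$, then $P$, $Q$ and $\{c(uv)\}$ are not pairwise disjoint.

We show that $G=G_6$.

### Step 1: Extending the labeling

Let $W_1$ consist of the vertices of $W$ whose label is not shared with another vertex of $W$. Note that $I\subseteq W_1$. For $z\in Z$, let $N(z)$ be the set of in-neighbors of $z$ in $W_1$. Call $z$ *rich* if $|N(z)\cap X|\ge3$ and $|N(z)\cap Y|\ge3$.

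**Lemma 4.** *Every rich vertex $z$ is of one of the following types.*

- *Star: there is a color $\alpha$ such that $c(uz)=\alpha$ for all $u\in N(z)$ with $\lambda(u)\neq\alpha$.*
- *Triangle: $N(z)=\{u_1,u_2,u_3\}\subseteq I$ and $c(u_iz)=\lambda(u_{i+1})$, with indices modulo 3.*

*Proof.* For $u\in N(z)$ put $P_u=\{\lambda(u),c(uz)\}$. Suppose that $P_u\cap P_{u'}=\emptyset$. By (A1) and symmetry we may assume $u,u'\in A$. For every $v\in N(z)\cap Y$, (A1) gives $P_v\subseteq P_u\cup P_{u'}$. Labels are distinct on $W_1$, so $\lambda(v)\in\{c(uz),c(u'z)\}$. This cannot hold for three vertices $v$.

Thus the 2-sets $P_u$ pairwise intersect. So either they have a common element, which gives the star type, or they are the three 2-subsets of a 3-set. In the latter case, distinctness of the labels gives $|N(z)|=3$. Hence $N(z)\subseteq I$, and each 2-subset occurs exactly once. This is the triangle type. ∎

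Give each star vertex $z$ the label $\lambda(z)=\alpha$. It has two different $y$-arms containing $\alpha$, so by (A1) an edge $xz$ must have color $\alpha$. The same holds for $yz$.

The *labeled* vertices are now the vertices of $W$ and the star vertices. Every edge from a labeled vertex $v$ to $\{x,y\}$ has color $\lambda(v)$.

### Step 2: The core

Let $K$ be the set of labeled vertices whose label is shared with another labeled vertex. Let $q=|\lambda(K)|$, so that $|K|\ge2q$.

Let $R$ be an inclusion-maximal set of labeled vertices outside $K$ with the following properties:

- each vertex of $R\cap A$ has at least two in-neighbors in $R\cap Y$;
- each vertex of $R\cap B$ has at least two in-neighbors in $R\cap X$;
- each vertex of $R\cap Z$ has at least three in-neighbors in $R\cap X$ and at least three in $R\cap Y$.

Then $I\setminus K\subseteq R$ and $R\cap W\subseteq W_1$. The label of a vertex of $R$ belongs to no other vertex.

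**Lemma 5.** *If $u\in R$, $v$ is labeled, and $uv$ is an edge, then $c(uv)\in\{\lambda(u),\lambda(v)\}$.*

*Proof.* Otherwise $\alpha=\lambda(v)$, $\beta=\lambda(u)$ and $\gamma=c(uv)$ are distinct.

Suppose that $v\in W$, say $v\in X$. By (1), $u\notin Y$. So $u$ has two in-neighbors in $R\cap Y$, and one of them, $b$, has $\lambda(b)\ne\gamma$. By (1) or the star property, $c(bu)=\beta$. In particular $b\neq v$, so $\lambda(b)\ne\alpha$. Then $xvuby$ is rainbow, a contradiction.

Now suppose that $v$ is a star vertex. The star property excludes $u\in W$, so $u\in Z$. Choose $a\in N(v)\cap X$ with $\lambda(a)\notin\{\alpha,\gamma\}$. Then choose an in-neighbor $b\in R\cap Y$ of $u$ with $\lambda(b)\notin\{\gamma,\lambda(a)\}$. The walk $xavuby$ has colors $\lambda(a),\alpha,\gamma,\beta,\lambda(b)$. These are distinct because $u,b\in R$, again a contradiction. ∎

### Step 3: Counting

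Put $S=U\setminus(R\cup K)$ and
$$r=|R|,\quad \sigma=|S\cap A|,\quad \tau=|S\cap B|,\quad h=|S\cap Z|,\quad s=|S|=\sigma+\tau+h,\quad d=\delta-q.$$
By symmetry assume $\sigma\ge\tau$. We have
$$r+s=n-2-|K|\le2d-2.\tag{2}$$
Labels are injective on $X$ and on $Y$, so $|X\setminus K|\ge d$ and $|Y\setminus K|\ge d$. It follows that
$$|R\setminus X|\le r-d+\sigma,\qquad |R\setminus Y|\le r-d+\tau,$$
and, since $|W\setminus K|=r+s-h$,
$$r\ge|I\setminus K|\ge2d-(r+s-h)\ge h+2.\tag{3}$$

Next we bound the number of in-neighbors in $R$ of a vertex $v\in S$.

- If $v\in A$, then by maximality of $R$ it has at most one in-neighbor in $R\cap Y$. So it has at most $r-d+\tau+1$ in $R$.
- If $v\in B$, it similarly has at most $r-d+\sigma+1$ in-neighbors in $R$.
- Let $v\in Z$. If $v$ has at least three in-neighbors in each of $R\cap X$ and $R\cap Y$, then it is rich. It is not a star vertex, by maximality of $R$, so it is a triangle vertex with $N(v)\subseteq R$. In every case, $v$ has at most three in-neighbors in one of $R\cap X$ and $R\cap Y$. So it has at most $r-d+\sigma+3$ in $R$.

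Each $u\in R$ sees at least $d-1$ colors outside $\{\lambda(u)\}\cup\lambda(K)$. By Lemma 5, the edges at $u$ with these colors end in $R\cup S$. Lemma 5 also shows that $R$ contains no two-way pair. Counting arcs from $R$ to $R\cup S$ gives
$$r(d-1)\le\binom r2+s(r-d)+2\sigma\tau+\sigma+\tau+h(\sigma+3).\tag{4}$$
By (2) and (4),
$$(r+s)(r+s+2)\le 2d(r+s)\le r^2+r+2rs+4\sigma\tau+2\sigma+2\tau+2h\sigma+6h.$$
Substituting $s=\sigma+\tau+h$ and rearranging, we obtain
$$(\sigma-\tau)^2+2h\tau+(h-1)(h-2)+(r-h-2)\le0.$$

All four terms are nonnegative, the last by (3). Hence they all vanish, and equality holds in (2), (3) and (4). Thus
$$h\in\{1,2\},\quad S\subseteq Z,\quad R=I\setminus K,\quad r=d=h+2,\quad |K|=2q,\quad n=2\delta.$$
Moreover, every $z\in S$ has three in-neighbors in $R\subseteq I$, so it is a triangle vertex with $N(z)\subseteq R$.

Together with Lemma 5, this shows that vertices of $R$ see only colors in $\lambda(R)\cup\lambda(K)$. There are $r+q=\delta$ such colors, so
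$$\text{every vertex of $R$ sees every color of }\lambda(R)\cup\lambda(K).\tag{5}$$

For distinct $u,u'\in R$, the vertex $u$ can see $\lambda(u')$ only on the edge $uu'$, or on an edge $uz$ with $z\in S$ and $u,u'\in N(z)$. The edge $uu'$ cannot have both colors $\lambda(u)$ and $\lambda(u')$. So every pair in $R$ lies in some $N(z)$ with $z\in S$. Two triples cannot cover all pairs of a 4-set, and therefore $h=1$.

Write $S=\{z\}$ and $R=\{p_1,p_2,p_3\}$, where $\lambda(p_i)=i$ and $c(p_iz)=i+1$ modulo 3. Every 2-subset of $\{1,2,3\}$ is a double arm of $z$. By (A1), $z$ is adjacent to neither $x$ nor $y$. By (5), $c(p_ip_{i+1})=i$. Thus $G-K=G_6$.

### Step 4: The set $K$ is empty

Suppose that $q\ge1$. The set $K$ splits into $q$ pairs, each consisting of two *partners* with the same label. Since $|X\cap K|=|Y\cap K|=\delta-3=q$, each pair meets both $X$ and $Y$. So a pair has either one vertex in $A$ and one in $B$, or one vertex in $I$ and one in $Z$. In particular, $W_1=I$.

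Call a color, or an edge of that color, *foreign* if the color is not in $\lambda(K)$. Since $\delta=q+3$, every vertex sees at least three foreign colors. For $v\in K$ put
$$L(v)=\{i\in\{1,2,3\}: p_iv\text{ is an edge of color }\lambda(v)\}.$$
For $i\in L(v)$, the set $\{\lambda(v),i\}$ is a double arm of $v$. By Lemma 5, a foreign edge $vp_i$ has color $i$, and $i\notin L(v)$. By (5), partners $v,v'$ satisfy
$$L(v)\cup L(v')=\{1,2,3\}.\tag{6}$$

**Pairs in $A\cup B$.** Suppose there is such a pair, with label $\alpha$. By (6), it has a member $v$ with $|L(v)|\ge2$. As $v$ sees three foreign colors, there is a foreign edge $vt$ such that $t$ is neither in $R$ nor the partner of $v$. Let $\gamma=c(vt)$. There are three possibilities.

- If $t\in K\cap W$, take the arm $\{\lambda(t)\}$ of $t$ and a double arm $\{\alpha,i\}$ of $v$ with $i\in L(v)\setminus\{\gamma\}$.
- If $t=z$, take the arm $\{\alpha\}$ of $v$ and a double arm of $z$ contained in $\{1,2,3\}\setminus\{\gamma\}$.
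- If $t\in K\cap Z$, choose $u\in N(t)\subseteq I$ with $\lambda(u)\notin\{\lambda(t),\gamma\}$. Take the arm $\{\alpha\}$ of $v$ and the double arm $\{\lambda(t),\lambda(u)\}$ of $t$.

Each case contradicts (A2). Hence $W=I$, and every pair has the form $\{u,v\}$ with $u\in I$ and $v\in Z$.

**Pairs $\{u,v\}$ with $u\in I$ and $v\in Z$.** By (1), the star property, and $u\notin N(z)$, every foreign edge at $u$ ends in $R\cup\{v\}$. Hence $|L(u)|\le1$, and $|L(v)|\ge2$ by (6).

If $|L(v)|=2$, then $L(u)=\{1,2,3\}\setminus L(v)$. Since $u$ sees three foreign colors, $c(uv)$ is then foreign and not in $L(v)$, and $\{\lambda(v),c(uv)\}$ is a double arm of $v$. So, whether $|L(v)|$ is two or three, $v$ has three double arms $\{\lambda(v),\eta\}$ with $\eta$ foreign.

Suppose that a foreign edge of color $\gamma$ joins $v$ to some $v^*\in K\cap Z$. Choose $i\in L(v^*)\setminus\{\gamma\}$, and then one of these three arms with $\eta\notin\{i,\gamma\}$. This contradicts (A2). So every foreign edge at $v$ ends in $R\cup\{u,z\}$.

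Since $v$ sees three foreign colors, we must have $|L(v)|=2$. Moreover, $uv$ and $vz$ are foreign edges, and their colors differ from each other and from the element of $\{1,2,3\}\setminus L(v)$. In particular $c(uv)\notin\{1,2,3\}$. Now take the double arm $\{\lambda(v),c(uv)\}$ of $v$ and a double arm of $z$ contained in $\{1,2,3\}\setminus\{c(vz)\}$. These contradict (A2).

Therefore $K=\emptyset$ and $G=G_6$. ∎

## 4. Proof of Theorem 2

### Lengths at least five

The upper bound is Theorem 1. For the lower bound with $n$ even, take two disjoint rainbow copies of $K_{n/2}$.

For $n$ odd we use the example from [3]. Take a regular tournament on $n-2$ vertices, add all arcs from two new vertices $x,y$ to these vertices, and color each arc by its head. Then $\delta^c=(n-1)/2$. A rainbow path starting at $x$ must follow the orientation, so it cannot reach $y$.

### Constructions for lengths three and four

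Let $\delta\ge2$. Take disjoint sets $\{x,y\}$, $X$ and $Z$, with $|X|=\delta$ and $|Z|=m=n-2-\delta$. Put on $X$ a tournament in which each vertex $v$ has in-degree $i(v)\le\lfloor\delta/2\rfloor$. Add all arcs from $\{x,y\}$ to $X$. Color each arc by its head. Make $Z$ a clique whose edges have distinct new colors.

For length three, let $\delta=\lfloor2n/3\rfloor-1$, so that $m\ge\lfloor\delta/2\rfloor$. Add all edges between $X$ and $Z$, with distinct new colors. Every vertex sees at least $\delta$ colors, and no $x$–$y$ path of length at most three is rainbow.

For length four, suppose that
$$m\le\binom\delta2\le m^2.\tag{7}$$
Then $i(v)\le m$ for all $v\in X$. Order $Z$ cyclically. Let each $v\in X$ in turn send arcs to the next $i(v)$ vertices of $Z$. There are $\binom\delta2$ such arcs, so by (7) each vertex of $Z$ receives between $1$ and $m$ of them. Direct all remaining pairs between $X$ and $Z$ towards $X$. Again color each arc by its head.

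A vertex of $X$ sees its own color and has $\delta-1$ outgoing arcs. A vertex of $Z$ sees at least $1+(\delta-m)+(m-1)=\delta$ colors. Hence $\delta^c=\delta$.

A rainbow path from $x$ that uses no edge inside $Z$ follows the orientation, so it cannot reach $y$. An $x$–$y$ path that uses an edge inside $Z$ has length at least five.

For large $n$, condition (7) holds with $\delta=\lfloor(2-\sqrt2)(n-2)\rfloor$. It also holds with $\delta=\lceil n/2\rceil$ for every $n\ge16$. Indeed, for $n=16$ it reads $6\le28\le36$. For $n\ge17$ we have $\delta\ge9$ and $\delta-3\le m\le\delta-2$, and
$$2(\delta-3)^2-\delta(\delta-1)=(\delta-2)(\delta-9)\ge0.$$

### Upper bound for length three

Use the notation of Section 2 with $\delta=\delta^c(G)$. Put $a=|A|=|B|$ and $w=|W|=\delta+a$.

By (1), a two-way pair in $W$ lies in $A$, lies in $B$, or has equal labels. So there are at most $2\binom a2+a=a^2\le aw/2$ two-way pairs. Counting arcs from $W$ gives
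$$w(\delta-1)\le\binom w2+\frac{aw}2+w(n-2-w).$$
This simplifies to $\delta\le2n/3-1$, as required.

### Upper bound for length four

Keep this notation, and suppose that there is no rainbow $x$–$y$ path of length at most four. Then (A1) holds.

We claim that each $z\in Z$ has at most $n-\delta+8$ in-neighbors in $W$. This is clear if they all lie in $A$ or all lie in $B$. Otherwise $z$ has both an $x$-arm and a $y$-arm. Fix a $y$-arm $Q$. Each in-neighbor $u\in X$ has $\lambda(u)\in Q$ or $c(uz)\in Q$, so the arcs from $X$ to $z$ carry at most four colors. The same holds for $Y$. Hence at least $\delta-8$ neighbors of $z$ are not in-neighbors, which proves the claim.

Let $S_A$ be the set of vertices of $A$ with at most three in-neighbors in $Y$, and define $S_B$ symmetrically. Put $\sigma=|S_A|$, $\tau=|S_B|$, $s=\sigma+\tau$ and $R=W\setminus(S_A\cup S_B)$.

Suppose that $u,v\in R\cap A$ form a two-way pair. Choose an in-neighbor $b\in Y$ of $v$ with $\lambda(b)\notin\{\lambda(u),\lambda(v),c(uv)\}$. By (1), $c(bv)=\lambda(v)$, so $xuvby$ is rainbow, a contradiction. The same argument applies to $B$. So $R$ contains at most $a$ two-way pairs.

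Counting arcs from $R$ gives
$$(w-s)\delta\le\frac{(w-s)^2}2+\sigma(a-\sigma)+\tau(a-\tau)+(n-w)(n-\delta)+O(n).$$
Since $\sigma^2+\tau^2\ge s^2/2$ and $a=w-\delta$, the terms involving $s$ cancel, leaving
$$w\delta\le w^2/2+(n-w)(n-\delta)+O(n).$$
Therefore
$$2n\delta\le n^2+(n-w)^2+O(n)\le n^2+(n-\delta)^2+O(n).$$
Equivalently, $(2n-\delta)^2\ge2n^2-O(n)$. So $\delta\le(2-\sqrt2)n+O(1)$. ∎

## 5. Proof of Theorem 3

The lower bound $f(k)\ge k-1$ is from [2]: join two rainbow copies of $K_{n/2}$ by $k-1$ disjoint perfect matchings, each in its own new color.

For the upper bound we prove, by induction on $k$, that the $k$ paths can be chosen to have length at most 30. The case $k=1$ follows from Theorem 1. Let $k\ge2$, let $n$ be large, and suppose that the statement fails for $x,y$. Implicit constants depend only on $k$. The notation of Section 2 is no longer in force.

### Step 1: A bounded set met twice by every short path

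A *resource* is a color, or a vertex other than $x$ and $y$. Deleting a resource $g$ (for a color, deleting all its edges) lowers the minimum color degree by at most one. So induction gives $k-1$ suitable $x$–$y$ paths avoiding $g$.

Let $B_g$ be the set of resources these paths use. Then $g\notin B_g$ and $|B_g|\le60k$. Every rainbow $x$–$y$ path of length at most 30 uses a member of $B_g$, since otherwise we would have $k$ paths.

Fix a resource $g_0$ and put $F=B_{g_0}\cup\bigcup_{g\in B_{g_0}}B_g$. Then $|F|=O(1)$. A path as above uses some $g\in B_{g_0}$ and also a member of $B_g$. Hence
$$\text{every rainbow $x$–$y$ walk of length at most 30 uses at least two members of }F.\tag{8}$$
In particular, $x$ and $y$ are not adjacent.

Define a digraph $D$ on $V(G)$ as follows. At each vertex choose $d=\lceil n/2\rceil+1$ incident edges of distinct colors, and direct them away from that vertex. Each color occurs on at most $n$ arcs. Let $H$ be the graph of pairs joined by arcs in both directions. It is properly colored.

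### Step 2: Accessibility

Let $v\notin F\cup\{x,y\}$ be a vertex, let $\alpha\notin F$ be a color, and let $1\le j\le13$. Call $(v,\alpha)$ *$j$-accessible from $x$* if, for every set $C$ of at most $30-j$ colors with $\alpha\notin C$, some rainbow $x$–$v$ walk of length at most $j$ avoids $F\cup C$. Define accessibility from $y$ similarly. Accessibility is preserved when $j$ increases.

A *$j$-family from $x$* is a vertex set $T$ with a labeling $\lambda$ by colors such that each label is used $O(1)$ times and each $(t,\lambda(t))$ is $j$-accessible from $x$. We need two facts, which also hold with $x$ and $y$ interchanged. Fix $\varepsilon=10^{-6}$.

**(E)** *Let $T$ be a $j$-family from $x$, with $j\le12$. Let $v\notin F\cup\{x,y\}$ and $\alpha\notin F$. If at least $\varepsilon n/20$ arcs from $T$ to $v$ have color $\alpha$, then $(v,\alpha)$ is $(j+1)$-accessible from $x$.*

Indeed, given $C$, choose such an arc $tv$ with $\lambda(t)\notin C\cup\{\alpha\}$. Append it to a rainbow $x$–$t$ walk avoiding $F\cup C\cup\{\alpha\}$.

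**(J)** *Let $(t,\alpha)$ and $(t',\alpha')$ be 13-accessible from $x$ and $y$, respectively. Let $P$ be a $t$–$t'$ path of length one or two whose edge colors, together with $\alpha$ and $\alpha'$, are all distinct. Then $P$ uses at least two members of $F$.*

Indeed, first take a rainbow $x$–$t$ walk avoiding $F$, $\alpha'$ and the colors of $P$. Then take a rainbow $y$–$t'$ walk avoiding $F$ and the at most 15 colors on $P$ and the first walk. Apply (8) to the concatenation.

Let $X$ and $Y$ be the out-neighborhoods of $x$ and $y$ in $D$. Obtain $X'$ from $X$ by removing the $O(1)$ vertices $v$ with $v\in F$ or $c(xv)\in F$. With labels $\lambda(v)=c(xv)$, it is a 1-family from $x$. Define $Y'$ similarly. By (8), the two labelings agree on $X'\cap Y'$.

Let $T_2$ consist of the vertices $v\in X'\cup Y'$ for which $(v,\lambda(v))$ is 2-accessible from both $x$ and $y$. It contains $X'\cap Y'$.

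### Step 3: The case $|T_2|<\varepsilon n$

Here both $X\cap Y$ and $V(G)\setminus(X\cup Y)$ have size at most $\varepsilon n+O(1)$.

All but $O(n)$ arcs $uv$ from $X$ to $Y$ satisfy $u\in X'$, $v\in Y'$, $\lambda(u)\ne\lambda(v)$ and $c(uv)\notin F\cup\{\lambda(u)\}$. By (8), such an arc has color $\lambda(v)$. By (E), each vertex of $Y'\setminus T_2$ receives fewer than $\varepsilon n$ such arcs. So at most $2\varepsilon n^2+O(n)$ arcs go from $X$ to $Y$, and at most $4\varepsilon n^2$ arcs leave $X$.

All out-degrees equal $|X|$, so at most $4\varepsilon n^2$ pairs in $X$ are not edges of $H$. Let $Q_1$ consist of the vertices of $X\setminus Y$ that lie in at most $0.01n$ of these pairs. At most $800\varepsilon n$ vertices violate this bound, so $|Q_1|\ge0.49n$. Define $Q_2\subseteq Y\setminus X$ symmetrically.

Every vertex has at least $0.24n$ out-neighbors in $Q_1$ or in $Q_2$. So we can partition $V(G)=V_1\cup V_2$ with $x\in V_1$ and $y\in V_2$, so that each vertex of $V_i$ has at least $0.24n$ out-neighbors in $Q_i$.

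Any distinct $u,u'\in V_i$ are joined by a rainbow path of length four avoiding any $O(1)$ prescribed colors and other vertices. To see this, choose distinct permitted out-neighbors $p,p'\in Q_i$ of $u,u'$, using two distinct permitted colors. The vertices $p,p'$ have at least $0.46n$ common neighbors in $H$. Since $H$ is properly colored, all but $O(1)$ of them complete the path.

By symmetry assume $|V_1|\le n/2$. Then $x$ has edges of $k$ distinct colors to vertices $z_1,\dots,z_k\in V_2\setminus\{y\}$. Join these vertices to $y$ one at a time, avoiding the vertices and colors already in use. This gives $k$ internally disjoint paths of length five with rainbow union, a contradiction.

### Step 4: Growing the family

We may now assume $|T_2|\ge\varepsilon n$. We construct $T_2\subseteq T_3\subseteq\dots\subseteq T_{13}$, extending the labeling as we go, so that $T_j$ is a $j$-family from both $x$ and $y$.

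Given $T_j$, call an arc $tv$ with $t\in T_j$ *clean* if $c(tv)\notin F\cup\{\lambda(t)\}$ and $v\notin F\cup\{x,y\}$. All but $O(n)$ arcs with tail in $T_j$ are clean. Obtain $T_{j+1}$ by adding every vertex $v\notin T_j$ that receives at least $|T_j|/10$ clean arcs.

For such a vertex $v$, (J) shows that the 2-sets $\{\lambda(t),c(tv)\}$ of its clean arcs pairwise intersect. They involve more than three colors, so they have a common color $\alpha$. All but $O(1)$ of these arcs have color $\alpha$. Put $\lambda(v)=\alpha$.

By (E), $(v,\alpha)$ is $(j+1)$-accessible from both $x$ and $y$. Each color occurs on at most $n$ arcs, so it is assigned to at most $20/\varepsilon$ new vertices. Thus $T_{j+1}$ is a $(j+1)$-family.

By (J), every edge $tt'$ of $H[T_j]$ has $\lambda(t)=\lambda(t')$ or has its color in $F\cup\{\lambda(t),\lambda(t')\}$. Hence $e(H[T_j])=O(n)$, and $T_j$ spans at most $|T_j|^2/2+O(n)$ arcs. So at least $|T_j|(n-|T_j|)/2-O(n)$ clean arcs leave $T_j$.

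The vertices not added receive at most $|T_j|(n-|T_j|)/10$ of these arcs. So at least $0.4(n-|T_j|)-O(1)$ vertices are added. After ten steps,
$$n-|T_{12}|\le0.6^{10}n+O(1)<0.01n.$$

### Step 5: The final count

Put $T=T_{13}$. Obtain $D'$ from $D$ by deleting, at each $t\in T$, the outgoing arc of color $\lambda(t)$ if there is one. All out-degrees in $D'$ lie between $n/2$ and $n/2+2$.

Let $H'$ be the graph of pairs joined in both directions in $D'$, and let $M$ be the graph of pairs joined in neither direction. Then
$$e(H')-e(M)=e(D')-\binom n2\ge\frac n2.\tag{9}$$
We contradict this using three observations.

**(a) Every vertex $v$ has $O(1)$ neighbors in $T$ in the graph $H'$. Hence $\deg_{H'}(v)\le0.02n$.**

Consider the 2-sets $\{\lambda(t),c(tv)\}$ for these neighbors $t$. Each color lies in $O(1)$ of them. If there were sufficiently many, two would be disjoint from each other and from $F$. The corresponding path $tvt'$ would use at most one member of $F$, namely $v$. This contradicts (J).

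**(b) We have $\deg_M(x)\ge0.48n$.**

Suppose that $tx$ is an arc of $D'$ with $t\in T$. Append it to a rainbow $y$–$t$ walk of length at most 13 avoiding $F\cup\{c(tx)\}$. The result contradicts (8). So $x$ has in-degree at most $0.01n$ in $D'$, which gives (b).

**(c) If $R=\{v:\deg_M(v)\le0.04n\}$, then $e(H'[R])\le n/2+O(1)$.**

Each vertex of $R$ has at least $0.45n$ in-neighbors in $D'$, of which at least $0.44n$ lie in $T_{12}$. Let $R'$ consist of the vertices of $R$ that receive at least $0.4n$ clean arcs from $T_{12}$. Only $O(n)$ arcs from $T_{12}$ are not clean, so $|R\setminus R'|=O(1)$. By construction, $R'\subseteq T$.

By (J), a clean arc $tv$ with $v\in R'$ has color $\lambda(v)$ unless $\lambda(t)=\lambda(v)$. So each $v\in R'$ receives more than $n/3$ arcs of color $\lambda(v)$. Hence each label occurs at most twice on $R'$.

An edge of $H'[R']$ has a color different from the labels of both its ends, and it uses at most one member of $F$. By (J), its ends have equal labels. So $H'[R']$ is a matching. Together with (a) and $|R\setminus R'|=O(1)$, this proves (c).

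Finally,
$$e(H')-e(M)\le e(H'[R])+\sum_{v\notin R}\Bigl(\deg_{H'}(v)-\tfrac12\deg_M(v)\Bigr).$$
By (a), every summand is nonpositive. By (a) and (b), $x\notin R$ and its summand is at most $-0.22n$. By (c), the right side is therefore at most $0.28n+O(1)$. This contradicts (9) and completes the proof. ∎
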